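# Optimal weighted $L^2$ estimates for massless field complexes in every dimension

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

### Previous results

Kang, Wang and Zhang [KWZ] resolve the Euclidean massless field operator of spin $k/2$ on $\mathbb R^6$ by a complex
$$\mathscr V_0\xrightarrow{\mathscr D_0}\mathscr V_1\xrightarrow{\mathscr D_1}\mathscr V_2\xrightarrow{\mathscr D_2}\mathscr V_3\to0 .$$
Their main theorem says that, for $k\ge6$ and the weight $\varphi=|x|^2$, the Hodge Laplacians in degrees $l=1,2,3$ have bounded inverses on $L^2_\varphi=L^2(e^{-\varphi}dx)$. Their proof solves $\mathscr D_{l-1}u=f$ with $\|u\|_\varphi^2\le\frac{k-l+1}{4(k-l)}\|f\|_\varphi^2$. It needs $k\geq6$ in degree 3.

On $\mathbb R^4$, Wang treated the first equation of the corresponding complex with the Gaussian weight [W1], and on bounded $k$-pseudoconvex domains with weights of small gradient [W2]. For the Dirac operator ($k=1$), where there is no compatibility condition, Ren and Zhang [RZ] recently found the sharp Gaussian constant $1/4$. They also treated the weights $|x|^q$ and $x_1^2$, and small anisotropic perturbations of $|x|^2$.

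In general dimension the massless field equations are generalized Cauchy–Riemann systems of Stein and Weiss [SW]. Souček [S] related them to BGG resolutions. See [CH] for the Sobolev theory of BGG complexes.

We prove the theorem of [KWZ] in every dimension $n\ge3$ and for every $k\ge2$, with the best constants. We then extend it to non-Gaussian weights and to convex domains.

### The complex

Fix integers $n\ge3$ and $k\ge2$. Put $m=\lceil n/2\rceil$ and $t=k/2-1$, and regard $\mathbb R^n$ as a subspace of $\mathbb R^{2m}$. Let $F$ be the irreducible unitary $\mathrm{Spin}(2m)$-module with highest weight $(t,\dots,t)$. For $0\le l\le m$ let
$$V_l\subset\Lambda^{m-l}\mathbb C^{2m}\otimes F$$
be the irreducible submodule with highest weight $((t+1)^{m-l},t^l)$, with the induced norm. Here exponents denote repetition. Put $V_l=0$ for all other $l$.

We show below that contraction $\iota(\xi)$ maps $V_l$ to $V_{l+1}$. Define
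$$\beta_0=2,\qquad \beta_l=\frac{2t+l}{t+l}\quad(l\geq1),\qquad \sigma(\xi)|_{V_l}=\sqrt{\beta_l}\,\iota(\xi),\qquad D=\sum_{j=1}^n\sigma(e_j)\partial_j .$$
Then $D^2=0$, and $D$ on $V_0$-valued functions is the massless field operator of spin $k/2$. For $n=6$ this is the complex of [KWZ], up to scalar factors computed in Section 4.

We call $f$ *closed* if $Df=0$ as a distribution. On $L^2_\varphi$ the operator $D$ has its maximal domain, and $\Box_l=DD^*+D^*D$ acts on $V_l$-valued functions. Set $\kappa_0=0$ and, for $1\le l\le m$,
$$\kappa_l=n-(m-l)\beta_l=2l-(2m-n)+\frac{l(m-l)}{t+l},\qquad \mu_l=\min\{\kappa_l,\ \kappa_{l-1}+2\}.$$
Note that $\kappa_l\geq\mu_l\ge2l-1$.

### New results

Throughout, $1\le l\le m$.

**Theorem 1.** Let $\varphi=|x|^2$. Then $\Box_l$ has a bounded inverse $N_l$, and $\|N_l\|=1/(2\mu_l)$. For closed $f\in L^2_\varphi(\mathbb R^n,V_l)$, the solution of $Du=f$ with least norm is $u=D^*N_lf$, and
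$$\|u\|_\varphi^2\le\frac1{2\mu_l}\|f\|_\varphi^2 .$$
Equality holds for some closed $f\ne0$. If $f$ is a polynomial, so is $u$.

**Corollary 2.** Consider the complex of [KWZ], with their norms, $\varphi=|x|^2$ and any $k\ge3$. For closed $f$, the equation $\mathscr D_{l-1}u=f$ has a solution with $\nu_l\|u\|_\varphi^2\le\|f\|_\varphi^2$. The best constants are
$$\nu_1=4,\qquad \nu_2=\frac{4k(k+3)}{(k-1)(k+2)},\qquad \nu_3=\frac{4(k+2)}k .$$
The inverses of their three Laplacians have norms $\frac14$, $\frac{k}{4(k+2)}$ and $\frac{k}{4(k+2)}$.

**Theorem 3.** Let $a\ge0$ and $\omega(x)=(1+|x|)^a$. Suppose that the Hessian of $\varphi\in C^2(\mathbb R^n)$ satisfies
$$\lambda\,\omega I\le\varphi''\le\Lambda\,\omega I$$
for some $0<\lambda\le\Lambda<\infty$. Then every closed $f\in L^2_\varphi(\mathbb R^n,V_l)$ equals $Du$ with
$$\int\omega|u|^2e^{-\varphi}\le C\int|f|^2e^{-\varphi},$$
and $\Box_l$ has an inverse of norm at most $C$. The constant $C$ depends only on $n,a,\lambda,\Lambda$, and not on $k$.

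There is no restriction on $\Lambda/\lambda$, so all positive definite quadratic weights are covered. The estimate survives bounded changes of $\varphi$, with a new constant, so it also holds for $|x|^q$ with $q\ge2$.

For a symmetric matrix $H$ with eigenvalues $h_1,\dots,h_n$, let
$$S_\kappa(H)=\min\Big\{\sum\theta_ih_i:\ 0\le\theta_i\le1,\ \sum\theta_i=\kappa\Big\}.$$
For integer $\kappa$ this is the sum of the $\kappa$ smallest eigenvalues.

**Theorem 4.**

(a) Let $\Omega$ be a bounded convex open set. Every closed $f\in L^2(\Omega,V_l)$ equals $Du$ with
$$\|u\|_{L^2}^2\le(1+k/\pi^2)(\operatorname{diam}\Omega)^2\|f\|_{L^2}^2 .$$

(b) For $l\ge2$ the following are equivalent.

1. $(m+1-2l)(k-2)\le2l(l-1)$.
2. For every convex open $\Omega$, every $\varphi\in C^2(\Omega)$ with $\varphi''>0$, and every closed $f\in L^2_{\rm loc}(\Omega,V_l)$, the equation $Du=f$ has a solution with
$$\int_\Omega|u|^2e^{-\varphi}\le\int_\Omega\frac{|f|^2}{S_{\kappa_l}(\varphi'')}\,e^{-\varphi},$$
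provided the right side is finite.

On $\mathbb R^6$, condition 1 holds for $l=2,3$ and every $k$. For $l=1$, and when condition 1 fails, we do not decide whether the inequality in 2 holds with a larger constant.

## 2. The symbol

Write $\iota_j=\iota(e_j)$, $\sigma_j=\sigma(e_j)$ and $\Sigma=\sum_{j\le n}\sigma_j\sigma_j^*$. On $\Lambda^p\mathbb C^{2m}\otimes F$ we have
$$\sum_{j\le2m}|\iota_jv|^2=p|v|^2. \tag{1}$$

**Lemma 5.** For $\xi\in\mathbb R^{2m}$ we have $\iota(\xi)V_l\subset V_{l+1}$, and on $V_0\oplus\dots\oplus V_m$,
$$\sigma(\xi)\sigma(\xi)^*+\sigma(\xi)^*\sigma(\xi)=|\xi|^2 . \tag{2}$$
For $0\le l\le m$, the least eigenvalue of $\Sigma$ on $V_l$ is $\kappa_l$.

*Proof.* Put $p=m-l$. Let $w_1,\dots,w_m\in\mathbb C^{2m}$ be weight vectors for the standard weights $\epsilon_1,\dots,\epsilon_m$, and let $W$ be their span. Let $\phi$ be a highest weight vector of $F$. Then $V_l$ is generated by $v_l=w_1\wedge\dots\wedge w_p\otimes\phi$.

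For $\mathfrak{sl}(W)\subset\mathfrak{so}(2m,\mathbb C)$, the vector $\phi$ is a highest weight vector of weight zero, so it is invariant. Since $\Lambda^pW$ is irreducible under $\mathfrak{sl}(W)$, we get $\Lambda^pW\otimes\phi\subset V_l$. Hence
$$\iota(\xi)v_l\in\Lambda^{p-1}W\otimes\phi\subset V_{l+1}$$
for all $\xi$. Equivariance gives the first claim.

Let $|\xi|=1$. By the classical branching rule [GW, Ch. 8], under the stabilizer $\mathrm{Spin}(2m-1)$ of $\xi$ we have
$$V_l=U_{l-1}\oplus U_l .$$
Here $U_l$ is irreducible with highest weight $((t+1)^{m-1-l},t^l)$, and $U_{-1}=U_m=0$.

Let $l<m$. By Schur's lemma, $\iota(\xi)$ kills $U_{l-1}$, and on $U_l$ it is $\sqrt{s_l}$ times an isometry onto $U_l\subset V_{l+1}$. The number $s_l\ge0$ does not depend on $\xi$. Taking traces in (1) gives
$$2m\,s_l\dim U_l=(m-l)(\dim U_{l-1}+\dim U_l). \tag{3}$$
In particular $s_0=1/2$.

Put $y_j=t+\frac12+j$ for $0\le j<m$. The highest weight of $U_l$ plus the half sum of positive roots has the coordinates $y_j$, $j\ne l$. By Weyl's dimension formula, up to factors independent of $l$,
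$$\frac1{\dim U_l}\ \propto\ y_l\prod_{j\ne l}|y_l^2-y_j^2|\ \propto\ l!\,(m-1-l)!\prod_{j=0}^{m-1}(2t+1+l+j).$$
Thus, for $1\le l<m$,
$$\frac{\dim U_{l-1}}{\dim U_l}=\frac{l\,(2t+l+m)}{(m-l)(2t+l)},$$
and (3) gives $s_l=1/\beta_l$. So on $V_l$ the operators $\sigma(\xi)^*\sigma(\xi)$ and $\sigma(\xi)\sigma(\xi)^*$ are the orthogonal projections onto $U_l$ and $U_{l-1}$. This proves (2).

On $V_0$ we have $\Sigma=0$. Let $l\ge1$. By (1) and (2), $\Sigma=\kappa_l$ on $V_l$ if $n$ is even, and $\Sigma=\kappa_l+\sigma_{2m}^*\sigma_{2m}$ if $n$ is odd. The kernel of $\sigma_{2m}$ on $V_l$ is $U_{l-1}\neq0$. This proves the last claim. ∎

## 3. The basic estimate

Fix $l\geq1$, and put $p=m-l$, $\beta=\beta_l$ and $\beta'=\beta_{l-1}$. For $Z=(Z_1,\dots,Z_n)\in V_l^n$ define
$$A=\Big|\sum\sigma_j^*Z_j\Big|^2,\qquad B=\Big|\sum\iota_jZ_j\Big|^2,\qquad E=\Big|\sum e_j\wedge Z_j\Big|^2,$$
$$A'=\sum_{i,j}\langle\sigma_i^*Z_j,\sigma_j^*Z_i\rangle,\qquad B'=\sum_{i,j}\langle\iota_iZ_j,\iota_jZ_i\rangle .$$
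The norm in $E$ is taken in $\Lambda^{p+1}\mathbb C^{2m}\otimes F$.

Polarizing (2) gives $A+A'+\beta(B+B')=2|Z|^2$. The relation $\iota_i(e_j\wedge v)+e_j\wedge\iota_iv=\delta_{ij}v$ gives $B'=|Z|^2-E$. Hence, for every real $\gamma$,
$$A'-(\gamma-\beta)B'+\beta B=(2-\gamma)|Z|^2+\gamma E-A. \tag{4}$$

Now let $\gamma$ be the least number satisfying
$$\gamma\ge\beta,\qquad p\gamma\ge(p+1)\beta'-2 .$$
Since $\beta,\beta'\le2$, this number exists and $\gamma\le2$.

The map $\sigma_j^*$ is $\sqrt{\beta'}\,e_j\wedge{}$ followed by the orthogonal projection onto $V_{l-1}$. So $A\le\beta'E$. Applying (1) in degree $p+1$ and taking adjoints gives $E\le(p+1)|Z|^2$. Therefore the right side of (4) is at least
$$\Big(\frac{2-\gamma}{p+1}+\gamma-\beta'\Big)E=\frac{2+p\gamma-(p+1)\beta'}{p+1}\,E\ \ge0. \tag{5}$$

Let $\varphi\in C^2(\mathbb R^n)$. The formal adjoint of $\partial_j$ in $L^2_\varphi$ is $\delta_j=\varphi_j-\partial_j$, and $D^*=\sum\sigma_j^*\delta_j$. We have $[\partial_j,\delta_i]=\varphi_{ij}$. So, for constant linear maps $M_j$ and $g\in C_c^\infty$, two integrations by parts give
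$$\Big\|\sum M_j\delta_jg\Big\|_\varphi^2=\int\sum_{i,j}\big(\langle M_i\partial_jg,M_j\partial_ig\rangle+\varphi_{ij}\langle M_ig,M_jg\rangle\big)e^{-\varphi}. \tag{6}$$
This is the usual commutation step of the $L^2$ method [H]. We apply it twice.

**Proposition 6.** Put $Q(g)=\|D^*g\|_\varphi^2+\|Dg\|_\varphi^2$. For $g\in C_c^\infty(\mathbb R^n,V_l)$,
$$Q(g)\ge\int\sum_{i,j}\varphi_{ij}\Big(\langle\sigma_i^*g,\sigma_j^*g\rangle-(\gamma-\beta)\langle\iota_ig,\iota_jg\rangle\Big)e^{-\varphi}. \tag{7}$$

*Proof.* Since $\gamma\geq\beta$,
$$Q(g)\ge\Big\|\sum\sigma_j^*\delta_jg\Big\|_\varphi^2-(\gamma-\beta)\Big\|\sum\iota_j\delta_jg\Big\|_\varphi^2+\|Dg\|_\varphi^2 .$$
Apply (6) to the first two terms. The terms containing derivatives of $g$ add up to the left side of (4) with $Z=\nabla g$. By (5) their sum is nonnegative. ∎

The space $C_c^\infty$ is dense in $\operatorname{Dom}D\cap\operatorname{Dom}D^*$ for the graph norm. To see this, multiply by cutoffs whose gradients tend uniformly to zero, and then mollify.

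We also use the following standard facts about a complex of closed, densely defined operators between Hilbert spaces (see [H, §1.1]). Let $\nu>0$.

* **(H1)** Every closed $f$ of degree $l$ equals $Du$ with $\nu\|u\|^2\le\|f\|^2$ if and only if $\|D^*g\|^2\ge\nu\|g\|^2$ for all closed $g\in\operatorname{Dom}D^*$ of degree $l$.
* **(H2)** Suppose this holds in degrees $l$ and $l+1$, with best constants $\nu_l$ and $\nu_{l+1}$. (The best constant is $\infty$ for a zero space.) Then $\inf\operatorname{spec}\Box_l=\min\{\nu_l,\nu_{l+1}\}$, and the solution of least norm is $D^*\Box_l^{-1}f$.

## 4. The Gaussian weight

### Proof of Theorem 1

*Step 1: the lower bound.* For $\varphi=|x|^2$, by (2) and (1), the sum in (7) equals
$$2\Big(n|g|^2-\gamma\sum_{j\le n}|\iota_jg|^2\Big)\ge2(n-p\gamma)|g|^2 .$$
By the choice of $\gamma$,
$$n-p\gamma=\min\{n-p\beta,\ n-(p+1)\beta'+2\}.$$
This equals $\mu_l$, unless $l=1$ and $n$ is odd, when it equals $1$. By density and (H1), the complex is exact in every degree $l\geq1$. Apart from the exceptional case, we also get $\nu_l\ge2\mu_l$ and $\Box_l\ge2\mu_l$.

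*Step 2: the case $l=1$, $n$ odd.* On $V_0$, (2) says that $\sigma_i^*\sigma_j+\sigma_j^*\sigma_i=2\delta_{ij}$. So on $V_0$-valued functions
$$T:=D^*D=-\Delta+2x\cdot\nabla+2\sum_{i<j}\sigma_i^*\sigma_j(x_i\partial_j-x_j\partial_i).$$
It follows that $\Delta T=(T+4)\Delta$. The nonnegative self-adjoint operator $T$ preserves the polynomials of degree at most $d$, for every $d$. Hence it has an orthonormal basis of polynomial eigenfunctions.

Let $u$ be one of them, with eigenvalue $\tau>0$. If $\Delta u\ne0$, then $\tau-4$ is an eigenvalue of $T$, so $\tau\ge4$.

If $\Delta u=0$, put $f=Du$. Then $Df=0$ and $\sum\sigma_j^*\partial_jf=\Delta u=0$. Thus $A=B=0$ for $Z=\nabla f$. Identity (4) with $\beta$ in place of $\gamma$ gives $A'\ge0$. Identity (6) also holds for polynomials with this weight, so Lemma 5 gives
$$\tau^2\|u\|_\varphi^2=\|D^*f\|_\varphi^2\ge2\kappa_1\|f\|_\varphi^2=2\kappa_1\tau\|u\|_\varphi^2 .$$

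In both cases $\tau\ge2\mu_1$. Hence $\|Du\|_\varphi^2\ge2\mu_1\|u\|_\varphi^2$ for all $u\in\operatorname{Dom}D$ orthogonal to $\ker D$. With exactness, this gives $\nu_1\ge2\mu_1$. Since $\mu_2\ge3>\mu_1$, (H2) gives $\Box_1\ge2\mu_1$.

*Step 3: sharpness.* We have $D^*=2\sigma(x)^*-\sum\sigma_j^*\partial_j$. Choose a nonzero constant $f\in V_l$ with $\Sigma f=\kappa_lf$. It is closed, and $DD^*f=2\kappa_lf$.

Next choose $0\ne v\in V_{l-1}$ with $\Sigma v=\kappa_{l-1}v$, and put
$$f=\sigma(x)v=\tfrac12D(|x|^2v).$$
This function is closed. It is nonzero because $\sum_{j\le n}|\sigma_jv|^2=(n-\kappa_{l-1})|v|^2>0$. By (2),
$$D^*f=2|x|^2v-2\sigma(x)\sigma(x)^*v+\text{constant}.$$
The $\sigma_j$ anticommute and have square zero, so $D\circ\sigma(x)=-\sigma(x)\circ D$. Therefore
$$DD^*f=4f+2\sigma(x)\Sigma v=2(\kappa_{l-1}+2)f .$$

One of these two closed functions has $\Box_lf=2\mu_lf$. For that function $\|D^*N_lf\|_\varphi^2=\|f\|_\varphi^2/(2\mu_l)$.

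Finally, $\Box_l$ maps the finite-dimensional space of polynomials of degree at most $d$ injectively into itself. So $N_l$ preserves this space. ∎

### Proof of Corollary 2

In [KWZ], $\mathscr V_l$ consists of the tensors $v^{A_1\dots A_l}_{B_1\dots B_{k-l}}$ over $\mathbb C^4$ that are antisymmetric in the upper indices, symmetric in the lower indices, and trace-free. It carries the tensor norm. The symbol of $\mathscr D_l$ is
$$(\mathsf s(\xi)v)^{A_0\dots A_l}_{B_2\dots B_{k-l}}=\sum_B M(\xi)^{B[A_0}\,v^{A_1\dots A_l]}_{BB_2\dots B_{k-l}} .$$
Here $M$ identifies $\mathbb R^6$ with an $SU(4)$-invariant real form of $\Lambda^2\mathbb C^4$, and
$$\sum_jM(e_j)^{AB}\,\overline{M(e_j)^{CD}}=2(\delta^{AC}\delta^{BD}-\delta^{AD}\delta^{BC}). \tag{8}$$

The spaces $\mathscr V_0,\dots,\mathscr V_3$ are irreducible under $SU(4)=\mathrm{Spin}(6)$. Their highest weights are
$$k\varpi_1,\qquad (k-1)\varpi_1+\varpi_3,\qquad (k-2)\varpi_1+\varpi_2,\qquad (k-2)\varpi_1 .$$
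For a suitable orientation, $\varpi_1=(\frac12,\frac12,\frac12)$, $\varpi_2=(1,0,0)$ and $\varpi_3=(\frac12,\frac12,-\frac12)$. So $\mathscr V_l$ is unitarily isomorphic to $V_l$. Since $\mathbb C^6\otimes V_l$ is multiplicity-free, $\mathscr D_l=c_lD$ for a scalar $c_l$.

To find $|c_l|$, let $T_j$ be the tensor $\mathsf s(e_j)v$ before antisymmetrization. For $l\ge1$, let $T_j'$ be $T_j$ with $A_0$ and $A_1$ interchanged. By (8) and trace-freeness,
$$\sum_j|T_j|^2=6|v|^2,\qquad \sum_j\langle T_j,T_j'\rangle=2|v|^2 .$$
Thus
$$\sum_j|\mathsf s(e_j)v|^2=\frac1{l+1}\sum_j\big(|T_j|^2-l\langle T_j,T_j'\rangle\big)=\frac{2(3-l)}{l+1}|v|^2 .$$
Comparison with (1) gives $|c_l|^2=2/((l+1)\beta_l)$. By Theorem 1, the best constants are $\nu_l=4\mu_l/(l\beta_{l-1})$. For $n=6$,
$$(\mu_1,\mu_2,\mu_3)=\Big(2,\ \frac{4(k+3)}{k+2},\ 6\Big),\qquad(\beta_0,\beta_1,\beta_2)=\Big(2,\ \frac{2(k-1)}k,\ \frac{2k}{k+2}\Big).$$
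This gives the stated values. They satisfy $\nu_1<\nu_3<\nu_2$, so (H2) gives the norms of the inverses. ∎

## 5. Proof of Theorem 3

We cut $f$ into local pieces, solve with Gaussian weights adapted to those pieces, and correct the errors by the Čech–de Rham zigzag (compare [BT, Ch. II]). All constants depend only on $n,a,\lambda,\Lambda$.

*Step 1: local weights.* Put $\rho=\omega^{-1/2}\le1$. We have
$$\omega(x)\le(1+|x-y|)^a\omega(y). \tag{9}$$
Let $Y$ be the set of centres of a maximal disjoint family of balls $B(y,\eta\rho(y))$, with $\eta>0$ small. By (9), the balls $B(y,\rho(y)/2)$, $y\in Y$, cover $\mathbb R^n$. Also, each ball $B_y=B(y,\rho(y))$ meets a bounded number of the others, and these have comparable radii. Choose a partition of unity $\chi_y\in C_c^\infty(B_y)$ with $|\nabla\chi_y|\le C/\rho(y)$. Put
$$d_y(x)=\frac{|x-y|}{\rho(y)},\qquad L_y(x)=\varphi(y)+\nabla\varphi(y)\cdot(x-y),\qquad\psi_{y,\varepsilon}=L_y+\varepsilon d_y^2 .$$

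The set of $s\ge0$ with $|y+s(x-y)|<|y|/2$ lies in an interval of the form $(s_0,3s_0)$. So it misses at least a third of $[0,\frac12]$. Taylor's formula with integral remainder therefore gives $c>0$ and $C$ such that
$$\varphi\ge L_y+2c\,d_y^2\ \text{ on }\mathbb R^n,\qquad \varphi\le L_y+C\ \text{ on }B_y. \tag{10}$$

If $B_y$ meets $B_z$, then $|L_y-L_z|+d_z\le C(1+d_y)$ on $\mathbb R^n$. Hence we can choose successively $c=\varepsilon_0>\varepsilon_1>\dots>\varepsilon_m>0$ so that
$$\psi_{z,\varepsilon_{j+1}}\le\psi_{y,\varepsilon_j}+C\qquad\text{whenever }B_y\cap B_z\ne\emptyset. \tag{11}$$

By (9) and a volume count, for each $x$ there are at most $C(1+R)^{n(1+a)}$ points $y\in Y$ with $d_y(x)\le R$. Therefore
$$\sum_y(1+d_y)^ae^{-cd_y^2}\le C. \tag{12}$$

Each $\psi_{y,\varepsilon}$ is a translate and dilate of $|x|^2$, plus a constant. Since every $\mu_l\ge1$, Theorem 1 solves $Du=h$, for closed $h$ of any positive degree, with
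$$\|u\|^2_{\psi_{y,\varepsilon}}\le\frac{\rho(y)^2}{2\varepsilon}\|h\|^2_{\psi_{y,\varepsilon}}. \tag{13}$$

*Step 2: localization.* A *$j$-chain* is a family $h=(h_I)$ of functions on $\mathbb R^n$, indexed by the ordered tuples $I=(y_0,\dots,y_j)$ whose balls have a common point. Repetitions are allowed. For a $(j+1)$-chain $h$ put
$$(bh)_{y_0\dots y_j}=\sum_{i=0}^{j+1}(-1)^i\sum_y h_{y_0\dots y_{i-1}\,y\,y_i\dots y_j}.$$
These sums have a bounded number of terms. We have $b^2=0$ and $bD=Db$.

Define $j$-chains with values in $V_{l+j}$ by
$$f^j_I=\chi_{y_0}\,\sigma(\nabla\chi_{y_1})\cdots\sigma(\nabla\chi_{y_j})f .$$
The operator $D$ anticommutes with $\sigma(\nabla\chi_y)$. Also $\sum\chi_y=1$ and $\sum\nabla\chi_y=0$. Hence
$$Df^j_I=\sigma(\nabla\chi_{y_0})\cdots\sigma(\nabla\chi_{y_j})f=(bf^{j+1})_I .$$
We have $f^j=0$ for $j>m-l$. Write $\|\cdot\|_I$ for the norm with weight $\psi_{y_0,\varepsilon_j}$. By (2), $|\sigma(\xi)v|\le|\xi||v|$. So the second inequality in (10) gives
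$$\sum_I\rho(y_0)^{2j}\|f^j_I\|_I^2\le C\|f\|_\varphi^2. \tag{14}$$

*Step 3: correction.* Put $u^j=0$ for $j>m-l$. By descending induction we construct $j$-chains $u^j$ with
$$Du^j=f^j-bu^{j+1},\qquad\sum_I\rho(y_0)^{2j-2}\|u^j_I\|_I^2\le C\|f\|_\varphi^2. \tag{15}$$
Suppose the chains with larger index have been found. The chain $f^j-bu^{j+1}$ is closed, because
$$D(f^j-bu^{j+1})=bf^{j+1}-b(f^{j+1}-bu^{j+2})=0 .$$
By (11) and the bound for $u^{j+1}$, this chain satisfies the same estimate as $f^j$ in (14). Applying (13) to each component gives $u^j$.

*Step 4: summation.* By (9), $\omega\rho(y)^2\le(1+d_y)^a$. So Cauchy–Schwarz and (10) give
$$\omega\Big(\sum_y|u^0_y|\Big)^2e^{-\varphi}\le\Big(\sum_y(1+d_y)^ae^{-cd_y^2}\Big)\sum_y\rho(y)^{-2}|u^0_y|^2e^{-\psi_{y,c}} .$$
By (12) and (15), $u=\sum_yu_y^0$ converges in $L^2_\varphi$ and satisfies the required estimate.

The same argument shows that $\sum_I|u^1_I|\in L^2_\varphi$. We may therefore rearrange $\sum_y(bu^1)_y$, and its terms cancel in pairs. Thus $Du=\sum_y\chi_yf=f$. The assertion about $\Box_l$ follows from (H2), since $\omega\ge1$. ∎

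## 6. Convex domains

### Proof of Theorem 4(a)

By exhaustion and weak limits, we may assume that $\partial\Omega$ is smooth. Let $\mathbf n$ be its outer unit normal, and put $d=\operatorname{diam}\Omega$. Norms are now unweighted, and $D^*=-\sum\sigma_j^*\partial_j$. Put
$$\mathcal H_l=\{g\in H^1(\Omega,V_l):\sigma(\mathbf n)^*g=0\text{ on }\partial\Omega\}.$$
Then $(Dv,g)=(v,D^*g)$ for $g\in\mathcal H_l$ and $v\in H^1$. The boundary condition says that $g$ lies in a smooth subbundle, so the elements of $\mathcal H_l$ that are smooth up to the boundary are dense in it.

For such a smooth $g$, the $V_{l-1}$-valued vector field $X=(\sigma_j^*g)_j$ is tangent to $\partial\Omega$. The classical identity [G, Thm 3.1.1.1] gives
$$\int_\Omega\Big(|\operatorname{div}X|^2-\sum_{i,j}\langle\partial_jX_i,\partial_iX_j\rangle\Big)=\int_{\partial\Omega}\mathrm{II}(X,X)\ge0,$$
where $\mathrm{II}\geq0$ is the second fundamental form. This says that $\int A\ge\int A'$ for $Z=\nabla g$. Identity (4) with $\beta$ in place of $\gamma$ now gives
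$$(2-\beta)\|\nabla g\|^2\le\int_\Omega(A+A'+\beta B)\le2Q(g).$$
Since $2-\beta=l/(t+l)\ge2/k$, we get $\|\nabla g\|^2\le kQ(g)$ on $\mathcal H_l$.

Let $g_0$ be the mean of $g$. Fix $x_0\in\Omega$ and put $v=\sigma(x-x_0)^*g_0$. Then $Dv=\Sigma g_0$ and $|v|\le d|g_0|$. Since $\Sigma\ge1$ on $V_l$,
$$\|g_0\|^2\le(\Sigma g_0,g)=(v,D^*g)\le d\,\|g_0\|\,\|D^*g\| .$$
The Payne–Weinberger inequality for convex domains [PW] states that $\|g-g_0\|\le(d/\pi)\|\nabla g\|$. Hence
$$\|g\|^2\le C_0Q(g),\qquad C_0=(1+k/\pi^2)d^2. \tag{16}$$

Thus $Q$ is coercive for the $H^1$ norm on $\mathcal H_l$. So there is $w\in\mathcal H_l$ with $Q(w,g)=(f,g)$ for all $g\in\mathcal H_l$. By (2),
$$-\Delta w=DD^*w+D^*Dw=f .$$
In a frame adapted to the boundary subbundle, the boundary condition is a Dirichlet condition on some of the components. The standard tangential difference quotient argument for coercive problems therefore gives $w\in H^2(\Omega)$.

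Integration by parts shows that, on $\partial\Omega$, the vector $\sigma(\mathbf n)^*Dw$ is orthogonal to $\ker\sigma(\mathbf n)^*$. It also lies in that kernel, so it vanishes. Thus $Dw\in\mathcal H_{l+1}$.

The function $h=D^*Dw=f-DD^*w$ is closed. By dilation and mollification, it is an $L^2$ limit of closed functions $h_i\in C^\infty(\overline\Omega)$. Hence $\|h\|^2=\lim(Dh_i,Dw)=0$. So $u=D^*w$ solves $Du=f$. Finally, (16) and $Q(w)=(f,w)$ give $\|u\|^2\le Q(w)\le C_0\|f\|^2$. ∎

### Proof of Theorem 4(b)

For $l\ge2$, the inequality $\kappa_l\le\kappa_{l-1}+2$ reads
$$\frac{l(m-l)}{t+l}\le\frac{(l-1)(m-l+1)}{t+l-1}.$$
This is equivalent to $t(m+1-2l)\le l(l-1)$, which is condition 1. If it fails, then $\mu_l<\kappa_l$. By Theorem 1, statement 2 then fails for $\Omega=\mathbb R^n$ and $\varphi=|x|^2$.

Assume condition 1, so that $\gamma=\beta$. Write $S=S_{\kappa_l}$. For any orthonormal basis $(\xi_i)$ of $\mathbb R^n$, Lemma 5 gives
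$$|\sigma(\xi_i)^*g|^2\le|g|^2,\qquad\sum_i|\sigma(\xi_i)^*g|^2\ge\kappa_l|g|^2 .$$
Diagonalize the Hessian in (7), and use density and Fatou's lemma. For every convex $\psi\in C^2(\mathbb R^n)$ we get
$$\int S(\psi'')|g|^2e^{-\psi}\le\|D^*g\|_\psi^2+\|Dg\|_\psi^2,\qquad g\in\operatorname{Dom}D\cap\operatorname{Dom}D^*. \tag{17}$$

Let $M<\infty$ be the right side of the inequality in statement 2. Let $K\subset\Omega$ be a finite intersection of closed balls $\overline B(z_i,R_i)$. Since $\Omega$ is convex, every compact subset of $\Omega$ lies in the interior of such a set $K$.

Choose $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$ and $\chi=1$ near $K$. Choose $\tilde\varphi\in C_c^2(\mathbb R^n)$ equal to $\varphi$ near $\operatorname{supp}\chi$. Put
$$q(x)=\sum_i\big(|x-z_i|^2-R_i^2\big)_+^3,\qquad\psi_j=\tilde\varphi+jq .$$
The function $q$ is $C^2$ and convex, and it vanishes exactly on $K$. Outside any neighbourhood of $K$, its Hessian is bounded below by a positive multiple of $I$. So there is $\delta>0$ with $\psi_j''\ge\delta I$ on $\mathbb R^n$ for all large $j$. On $\operatorname{supp}\chi$ we have $\psi_j\ge\varphi$ and $S(\psi_j'')\ge S(\varphi'')$.

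In $L^2_{\psi_j}(\mathbb R^n,V_l)$ write $\chi f=f_j+r_j$, with $f_j\in\ker D$ and $r_j\perp\ker D$. Then $D^*r_j=0$ and $Dr_j=\sigma(\nabla\chi)f$. Since $q>0$ on $\operatorname{supp}\nabla\chi$, (17) gives
$$\delta\|r_j\|_{\psi_j}^2\le\|\sigma(\nabla\chi)f\|_{\psi_j}^2\longrightarrow0 .$$

For $g\in\operatorname{Dom}D^*$, let $g'$ be its projection onto $\ker D$. Then $D^*g'=D^*g$. Cauchy–Schwarz and (17) give
$$|(g,f_j)_{\psi_j}|^2=|(g',\chi f)_{\psi_j}|^2\le M\|D^*g\|_{\psi_j}^2 .$$
By the Hahn–Banach and Riesz theorems, $f_j=Du_j$ with $\|u_j\|_{\psi_j}^2\le M$.

On $K$ we have $\psi_j=\varphi$. A weak limit of a subsequence of the $u_j$ therefore solves $Du=f$ in the interior of $K$, with $\int_K|u|^2e^{-\varphi}\le M$. Let $K$ exhaust $\Omega$ and take another weak limit. ∎
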